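\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof: }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\CN}{\mathcal{CN}}

\title{Ergodic Secret Alignment by an Exact Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof that the ergodic
secret alignment (ESA) region of Bassily and Ulukus is achievable in the
fading multiple access wiretap channel (MAC-WT). The original argument
imports the MAC-WT coding theorem and the approximate state matching of
ergodic interference alignment. We use neither result. By rescaling each
repeated symbol, we make the alignment at the eavesdropper exact even
though the fading states match only approximately. The problem then
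reduces, with no residual interference to estimate, to one in which each
user has its own link to the legitimate receiver. There, single-user
decoding and an explicit choice of bin sizes reach every point of the
region, and Jensen's inequality bounds both the error probability and the
leakage. The proof covers arbitrary power allocation policies, gives
strong secrecy, and extends to cooperative jamming.
\end{abstract}

\section{Introduction}
Following Shannon's formulation of secrecy \cite{Sh}, Wyner \cite{Wy}
showed that a transmitter can hide its message by sending a randomly
chosen word from a bin assigned to that message. Tekin and Yener
\cite{TY1,TY2} carried this idea over to the multiple access wiretap
channel (MAC-WT), in which the signal of each user also helps to conceal
the messages of the others.

Fading offers a further resource. Reference \cite{NGJV} introduced ergodic
interference alignment, where a symbol is sent in two channel states
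chosen so that interference cancels. Bassily and Ulukus \cite{BU} adapted
this to the two-user fading MAC-WT. They pair two states that differ only
in the sign of the second user's gain to the legitimate receiver. The
receiver can then separate the users, whereas the eavesdropper observes
the same mixture twice. Their main result \cite[Theorem~2]{BU} is the rate
region of this \emph{ergodic secret alignment} (ESA) scheme.

The derivation in \cite{BU} is brief because its two substantial steps are
taken from other papers. One is the coding theorem for the general MAC-WT.
The other is the passage from exactly paired states, which occur with
probability zero, to approximately paired ones. The second step needs more
care here than in \cite{NGJV}, since a mismatch also reveals information to
the eavesdropper.

In this paper, we prove the full theorem without importing either step.
Our main observation is that the transmitters can move the whole mismatch
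to the legitimate receiver, who can remove it by inverting a $2\times2$
matrix. Hence, \emph{any} code for a perfectly aligned channel can be run
on the true channel with no increase in leakage. Since the users do not
interfere at the receiver of the aligned channel, each of them can simply
fill its own link with message and randomization. The three inequalities
of the ESA region then say precisely that there is enough randomization.
We need no typical sets, joint decoding, elimination of auxiliary rates,
or time sharing.

Several ingredients are due to others. The choice of paired states is that
of \cite{BU}, and matching states through a finite partition comes from
\cite{NGJV}. Our rescaling is a variant of the scaling based alignment in
\cite[Section~4]{BU}. Deriving secrecy from channel resolvability is a
standard method \cite{Ha,BL}. The Jensen step that we use for it is found
in Hou and Kramer \cite{HK} and, for two users, in Helal, Bloch and
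Nosratinia \cite{HBN}. Lemma~\ref{drift} is a Chernoff bound of the kind
used by Hayashi \cite{Ha}. Our contribution is the exact reduction in
Lemma~\ref{reduction} and the short complete proof that it allows.

\section{System Model}
Two users send independent, uniformly distributed messages
$W_k\in\{1,\dots,M_k\}$, $k=1,2$. In each time instant, the legitimate
receiver and the eavesdropper observe, respectively,
\begin{align}
Y=h_1X_1+h_2X_2+N,\qquad Z=g_1X_1+g_2X_2+N'. \label{model}
\end{align}
The noises are independent $\CN(0,1)$ variables. The state
$S=(h_1,h_2,g_1,g_2)$ has independent, circularly symmetric complex
Gaussian entries with positive variances. States and noises are i.i.d.\ in
time, and every node knows the current and past states. We write
$W=(W_1,W_2)$, use natural logarithms, and omit time indices where
possible.

In a code of length $m$, each input of user $k$ depends on $W_k$, on the
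user's private randomness, and on the states seen so far. The
\emph{power} of user $k$ is $\frac1m\sum_{t=1}^m E|X_{k,t}|^2$, and the
\emph{leakage} is $I(W;Z^m,S^m)$. The decoder may be randomized, since
maximum a posteriori decoding does at least as well. A pair $(R_1,R_2)$ of
non-negative rates is \emph{achievable with strong secrecy} if, for every
$\eta>0$ and all large $m$, some code has powers at most $\bar P_k$, rates
$\frac1m\log M_k\ge R_k-\eta$, and error probability and leakage at most
$\eta$. This implies perfect secrecy in the sense of \cite{TY1,TY2,BU},
where the leakage is divided by $m$.

\section{Previously Known Results}
This section is for comparison only, and nothing in it is used later. For
a memoryless MAC-WT with independent inputs, \cite{BU} quotes the
achievability of
\begin{align}
\sum_{k\in J}R_k\le I(X_J;Y|X_{J^c})-I(X_J;Z),\qquad
\emptyset\ne J\subseteq\{1,2\}, \label{general}
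\end{align}
and evaluates these bounds for Gaussian inputs repeated over exactly
paired states. A detailed proof of (\ref{general}) for finite alphabets is
contained in \cite{XCP}. It combines Fourier--Motzkin elimination, joint
typicality decoding, and a second moment bound on the number of codeword
pairs that are typical with the eavesdropper's output. References
\cite{YA,FBS} obtain strong secrecy by combining multiple access decoding
with multiple access resolvability.

For the pairing itself, \cite{BU} refers to \cite{NGJV}. There, the gains
are quantized, strong typicality shows that most time instants find a
partner, and the interference left by quantization is bounded. The model
of \cite{NGJV} has no eavesdropper, so a complete proof along these lines
must also account for what this residual signal leaks.

\section{Exact Alignment from Approximate Matching}
Fix $0<\delta<1$. Let $K$ be the compact set of states whose four entries
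have modulus in $[\delta,1/\delta]$. Put $a=\sqrt2(1-\delta)$ if $S\in K$,
and $a=0$ otherwise. The \emph{aligned channel} has the same states and
inputs as (\ref{model}), but the receiver observes $(\bar Y_1,\bar Y_2)$
and the eavesdropper observes $\bar Z$, where
\begin{align}
\bar Y_k=a\,h_kX_k+N_k,\quad k=1,2,\qquad
\bar Z=\sqrt2\,(g_1X_1+g_2X_2)+N_0, \label{aligned}
\end{align}
and $N_0,N_1,N_2$ are independent $\CN(0,1)$ noises. Note that $\bar Z$
does not depend on $\delta$.

\begin{Lem}\label{reduction}
Let $m\ge2(1+\delta)^2n$. Every code of length $n$ for the aligned channel
with powers at most $(1+\delta)\bar P_k$ yields a code of length $m$ for
(\ref{model}) with the same messages, powers at most $\bar P_k$, and no
greater leakage. The error probability increases by at most $o(1)$ as
$n\to\infty$.
\end{Lem}

\begin{proof}
Partition $K$ into finitely many Borel cells, so small that any two states
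$S,S'$ in the same cell satisfy
\begin{align}
\left|\frac{g_k}{g_k'}\right|^2\le1+\delta,\qquad |\alpha_k-1|\le\delta,
\qquad\text{where }\ \alpha_k=\frac{h_k'g_k}{h_kg_k'}. \label{cells}
\end{align}
This is possible because these ratios are uniformly continuous on
$K\times K$ and equal $1$ on the diagonal.

The users run the given encoders during the first $n$ instants. At each
later instant, write the state as $(h_1',-h_2',g_1',g_2')$ and put
$S'=(h_1',h_2',g_1',g_2')$. Among the first $n$ instants, take the earliest
one that has not yet been repeated and whose state $S$ shares a cell with
$S'$. If its inputs were $X_1,X_2$, then user $k$ now sends
\begin{align}
(g_k/g_k')\,X_k. \label{rescale}
\end{align}
If there is no such instant, both users are silent. This rule is causal,
and the schedule depends only on the states. By (\ref{cells}), the expected
energy of user $k$ is at most $(2+\delta)(1+\delta)n\bar P_k\le m\bar P_k$.

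\emph{The eavesdropper.} By (\ref{rescale}), a repetition reaches her as
exactly $g_1X_1+g_2X_2$ plus fresh noise. She thus has at most two noisy
copies of each of these $n$ values. Give her any missing second copies,
which can only increase the leakage. The sum of two copies, divided by
$\sqrt2$, is $\bar Z$. Given the states, the differences of the copies and
the outputs at silent instants are noise independent of $(W,\bar Z^n)$.
The later states are independent of $(W,\bar Z^n,S^n)$. Hence
$I(W;Z^m,S^m)\le I(W;\bar Z^n,S^n)$.

\emph{The receiver.} The vector $S'$ has the same law as $S$, there are
finitely many cells, and $m-n\ge(1+\delta)n$. By the law of large numbers,
with probability $1-o(1)$, each cell is visited at least as often by the
vectors $S'$ as by the first $n$ states. On this event, each of the first
$n$ instants with $S\in K$ is repeated, and its two outputs form the vector
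\begin{align*}
A\begin{bmatrix}h_1X_1\\h_2X_2\end{bmatrix}+\CN(0,I),\qquad
A=\begin{bmatrix}1&1\\ \alpha_1&-\alpha_2\end{bmatrix}.
\end{align*}
For $\alpha_1=\alpha_2=1$, the matrix is $\sqrt2$ times a unitary matrix.
By (\ref{cells}), $A$ differs from that matrix by at most $\sqrt2\,\delta$
in operator norm. Therefore $B=aA^{-1}$ exists and has norm at most $1$.
The receiver multiplies by $B$ and adds independent $\CN(0,I-BB^*)$ noise,
which gives exactly $(\bar Y_1,\bar Y_2)$. For $S\notin K$, these outputs
are pure noise, and the receiver generates them itself. It then applies
the given decoder. The event above depends only on the states, so the
error probability increases by at most the probability of its complement.
\end{proof}

\section{The ESA Rate Region}
It remains to code for the aligned channel. We will bound the error
probability and the leakage by expressions of the following form.

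\begin{Lem}\label{drift}
Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ and positive, with
$E\sqrt\xi<\infty$ and $E\log\xi<0$. Then
$E\log(1+c\,\xi_1\cdots\xi_n)\to0$ for every constant $c>0$.
\end{Lem}

\begin{proof}
As $\rho$ decreases from $1/2$ to $0$, $(\xi^\rho-1)/\rho$ decreases to
$\log\xi$. By monotone convergence, $E\xi^\rho<1$ for some
$\rho\in(0,1/2]$. Since $(1+x)^\rho\le1+x^\rho$, we have
$\log(1+x)\le x^\rho/\rho$ for $x\ge0$. The expectation is thus at most
$c^\rho(E\xi^\rho)^n/\rho$.
\end{proof}

The next theorem is \cite[Theorem~2]{BU}, with strong secrecy.

\begin{Theo}\label{main}
Let $P_1,P_2\ge0$ be measurable functions of the state with
$E[P_k]\le\bar P_k$. In the fading MAC-WT (\ref{model}), every non-negative
pair $(R_1,R_2)$ with
\begin{align*}
R_1&\le\frac12E\left\{\log(1+2|h_1|^2P_1)
 -\log\left(1+\frac{2|g_1|^2P_1}{1+2|g_2|^2P_2}\right)\right\},\\
R_2&\le\frac12E\left\{\log(1+2|h_2|^2P_2)
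 -\log\left(1+\frac{2|g_2|^2P_2}{1+2|g_1|^2P_1}\right)\right\},\\
R_1+R_2&\le\frac12E\Big\{\log(1+2|h_1|^2P_1)+\log(1+2|h_2|^2P_2)\\
&\hspace{2cm}-\log\left(1+2|g_1|^2P_1+2|g_2|^2P_2\right)\Big\}
\end{align*}
is achievable with strong secrecy.
\end{Theo}

\begin{proof}
For $k=1,2$ and $J\subseteq\{1,2\}$, define
\begin{align}
C_k=E\log(1+2|h_k|^2P_k),\qquad v_J=1+2\sum_{k\notin J}|g_k|^2P_k,\qquad
I_J=E\log\frac{v_\emptyset}{v_J}\ge0. \label{defs}
\end{align}
By the Cauchy--Schwarz inequality, $|h_k|\sqrt{P_k}$ and $|g_k|\sqrt{P_k}$
are integrable, so $C_k$, $I_J$ and $E\sqrt{v_\emptyset}$ are finite. The
three hypotheses read
\begin{align}
\sum_{k\in J}(C_k-2R_k)\ge I_J,\qquad J\ne\emptyset. \label{region}
\end{align}
Fix $0<\epsilon<1$. By monotone convergence, we can choose
$\delta\in(0,\epsilon)$ such that
\begin{align*}
C_k^\delta:=E\log(1+a^2|h_k|^2P_k)>C_k-\epsilon,\qquad k=1,2.
\end{align*}

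\textbf{Code.} We work on the aligned channel. User $k$ has $M_k$ bins of
$L_k$ words each, where
\begin{align*}
M_k=\big\lceil e^{2n(R_k-\epsilon)}\big\rceil,\qquad
L_k=\big\lceil e^{n(C_k-2R_k+\epsilon)}\big\rceil.
\end{align*}
Put $L_J=\prod_{k\in J}L_k$. From (\ref{region}), and from
$\lceil x\rceil\le2x$ for $x\ge1$, we get
\begin{align}
L_J\ge e^{n(I_J+\epsilon)}\ \text{ if }J\ne\emptyset,\qquad\quad
M_kL_k\le4e^{n(C_k-\epsilon)}\ \text{ if }M_k>1. \label{sizes}
\end{align}
All words have length $n$, and all their entries are drawn independently
from $\CN(0,1)$. User $k$ picks a word $U_k^n$ uniformly from bin $W_k$ and
sends $\sqrt{P_k(S_t)}\,U_{k,t}$ at time $t$. Below, expectations include
the draw of the codebooks, and all densities are conditional on $S^n$.

Let $\mathcal F$ consist of the states, the outputs, and the two
transmitted words together with their indices. Given $\mathcal F$, all
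other words still have i.i.d.\ $\CN(0,1)$ entries. Both estimates below come
from applying Jensen's inequality conditionally on $\mathcal F$.

\textbf{Error probability.} If $M_k=1$, there is nothing to decode.
Otherwise, let $q(\cdot|u)$ be the density of $\bar Y_k^n$ when user $k$
picks the word $u$, and let $q(\cdot)$ be its average over a Gaussian word.
The receiver selects the most likely word. It can err only if the sum of
$q(\bar Y_k^n|u)/q(\bar Y_k^n|U_k^n)$ over the other words $u$ of user $k$
is at least $1$. Calling this sum $\Lambda$, we obtain
\begin{align}
(\log2)\Pr(\hat W_k\ne W_k)\le E\log(1+\Lambda)
\le E\log\left(1+M_kL_k\frac{q(\bar Y_k^n)}{q(\bar Y_k^n|U_k^n)}\right).
\label{error}
\end{align}
The last ratio is a product of $n$ i.i.d.\ copies of a single-letter
likelihood ratio $\lambda$, with $E\lambda=1$ and
$E\log\lambda=-I(U_k;\bar Y_k|S)=-C_k^\delta$. By (\ref{sizes}) and
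Lemma~\ref{drift} with $\xi=e^{C_k-\epsilon}\lambda$, the bound
(\ref{error}) tends to zero.

\textbf{Leakage.} Let $p_J$ be the density of $\bar Z^n$ when the users in
$J$ keep their transmitted words and the words of the other users are
averaged over the Gaussian law. It is a product of $\CN(\mu_J,v_J)$
densities, where $\mu_J=\sum_{k\in J}g_k\sqrt{2P_k}\,U_k$. Let $\bar p$ be
the density of $\bar Z^n$ given the codebooks and $W$. It is an average
over the $L_1L_2$ pairs of words in the two selected bins.

Consider the pairs whose indices agree with the transmitted ones exactly
for the users in $J$. They form a fraction at most $1/L_J$ of all pairs.
Given $\mathcal F$, the density at $\bar Z^n$ of each such pair has mean
$p_J(\bar Z^n)$. Thus
$E[\bar p(\bar Z^n)|\mathcal F]\le\sum_Jp_J(\bar Z^n)/L_J$, and
\begin{align}
E[\text{leakage}]
&\le E\log\frac{\bar p(\bar Z^n)}{p_\emptyset(\bar Z^n)}
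\le E\log\Bigg(1+\sum_{J\ne\emptyset}
 \frac{p_J(\bar Z^n)}{L_J\,p_\emptyset(\bar Z^n)}\Bigg)\nonumber\\
&\le\sum_{J\ne\emptyset}E\log\left(1+
 \frac{p_J(\bar Z^n)}{L_J\,p_\emptyset(\bar Z^n)}\right). \label{leak}
\end{align}
For the first inequality, note that the leakage of fixed codebooks is
$I(W;\bar Z^n|S^n)$, and that replacing the true output density by
$p_\emptyset$ in this mutual information adds a non-negative relative
entropy. The ratio $p_J(\bar Z^n)/p_\emptyset(\bar Z^n)$ is a product of
$n$ i.i.d.\ copies of
\begin{align*}
\lambda_J=\frac{v_\emptyset}{v_J}
\exp\left(\frac{|\bar Z|^2}{v_\emptyset}-\frac{|\bar Z-\mu_J|^2}{v_J}\right).
\end{align*}
Given $S$, each quotient in the exponent is exponentially distributed with
mean $1$. Hence $E\log\lambda_J=I_J$. Dropping the second quotient and
using $v_J\ge1$ gives $E\sqrt{\lambda_J}\le2E\sqrt{v_\emptyset}<\infty$. By
(\ref{sizes}) and Lemma~\ref{drift} with $\xi=e^{-I_J-\epsilon}\lambda_J$,
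the bound (\ref{leak}) tends to zero.

\textbf{Choice of codebooks.} For fixed codebooks, user $k$ has power
$V_kE[P_k]$, where $V_k$ is the mean squared modulus of the entries of its
codebook. The event $\{V_1,V_2\le1+\delta\}$ has probability tending to
$1$, by the law of large numbers. Conditioned on it, the expected sum of
error probability and leakage therefore still tends to zero. So there are
codebooks with powers at most $(1+\delta)\bar P_k$ for which both tend to
zero.

Apply Lemma~\ref{reduction} with $n=\lfloor m/(2(1+\delta)^2)\rfloor$. The
resulting codes for (\ref{model}) meet the power constraints, have
vanishing error probability and leakage, and satisfy
\begin{align*}
\liminf_{m\to\infty}\frac1m\log M_k\ge\frac{R_k-\epsilon}{(1+\delta)^2}.
\end{align*}
Since $\delta<\epsilon$ and $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

The policies $P_k$ are evaluated only during the first $n$ instants. For
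this reason, they need not be bounded, continuous, or equal on paired
states. Moreover, we used only three properties of the law of $S$: its
entries are almost surely non-zero, they have finite second moments, and
the law is unchanged when $h_2$ changes sign. Theorem~\ref{main} thus holds
for any i.i.d.\ fading with these properties, even if the four gains are
dependent.

\section{Degrees of Freedom}
The high SNR scaling found in \cite{BU} follows directly. For the Gaussian
gains of (\ref{model}), take $P_1=P_2=\bar P_1=\bar P_2=P\ge1$. For $x>0$,
\begin{align*}
\log x\le\log(1+Px)-\log P\le\log(1+x).
\end{align*}
Both ends are integrable when $x$ is $2|h_k|^2$, $2|g_k|^2$ or
$2|g_1|^2+2|g_2|^2$. Hence $C_1$, $C_2$ and $I_{\{1,2\}}$ all equal
$\log P+O(1)$, while $I_{\{1\}}$ and $I_{\{2\}}$ stay bounded. For a
suitable constant $c$ and all large $P$, the pair
$R_1=R_2=\frac14\log P-c$ satisfies (\ref{region}). This gives a total of
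$1/2$ secure degrees of freedom.

\section{Extension to Cooperative Jamming}
Lemma~\ref{reduction} applies to every code, including codes that use the
cooperative jamming of \cite{TY2}. Let $Q_k\ge0$ be jamming policies with
$E[P_k+Q_k]\le\bar P_k$. On the aligned channel, let user $k$ send
$\sqrt{P_k}\,U_k+\sqrt{Q_k}\,T_k$, where $T_k$ is private $\CN(0,1)$ noise
drawn afresh at each instant. Replace the definitions in (\ref{defs}) by
\begin{align*}
C_k=E\log\left(1+\frac{2|h_k|^2P_k}{1+2|h_k|^2Q_k}\right),\qquad
v_J=1+2\sum_{k=1}^2|g_k|^2Q_k+2\sum_{k\notin J}|g_k|^2P_k,
\end{align*}
and obtain $C_k^\delta$ from $C_k$ by replacing both factors $2$ with
$a^2$. The densities remain Gaussian, $C_k^\delta$ still increases to $C_k$
as $\delta\downarrow0$, and the power becomes $V_kE[P_k]+E[Q_k]$. The proof
of Theorem~\ref{main} is otherwise unchanged. Therefore (\ref{region}),
which is now the region of \cite[Section~7]{BU}, is achievable with strong
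secrecy.

\section{Conclusions}
In this paper, we proved the achievability of the ESA region from first
principles. We showed that rescaling the repeated symbols turns an
approximate matching of fading states into an exact reduction to the
aligned channel. On that channel, we bounded the error probability and the
leakage by the same elementary estimate. The argument also gave strong
secrecy, the $1/2$ secure degrees of freedom, and the region with
cooperative jamming.

\end{document}
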